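\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Phase retrieval in Gaussian shift-invariant spaces]{Stable Gabor phase retrieval in Gaussian shift-invariant spaces via Lagrange's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohs and Liehr proved that a complex signal $f$ in a Gaussian shift-invariant space is determined by its spectrogram on a family of parallel lines, and that it is stably determined on intervals where $|f|$ has no long stretch of small values. We give a short, self-contained proof. The inversion formula is read off from two Gaussian series with the same coefficients. Stability then follows from Lagrange's identity, which shows that the quotient of two signals with similar spectrograms is nearly constant. The same computation also yields their guarantees for finitely many noisy samples, with $O(s\log s)$ in place of $O(s\log^{3/2}s)$ samples on an interval of length $2s$.
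\end{abstract}

\maketitle

\section{Introduction}

In phase retrieval one is given the modulus of a linear transform of a signal and asks for the signal itself, up to a constant factor of modulus one; see \cite{GKR} for a survey. In infinite dimensions no uniform stability estimate is possible \cite{AG17,CCD}, so positive results need hypotheses on the signal. This article concerns the Gaussian shift-invariant space
$$
V_\beta^\infty(\varphi)=\Big\{\sum_{j\in\Z}c_j\varphi(\cdot-\beta j): c\in\ell^\infty(\Z)\Big\},\qquad \varphi(t)=e^{-\frac{t^2}{2\sigma^2}},
$$
where $\beta,\sigma>0$, and the Gabor transform
$$
\G f(x,t)=\int_\R f(y)\varphi(y-x)e^{-2\pi i ty}\,dy .
$$
Gr\"ochenig \cite{Gro} recovered real signals in this space from samples of $|f|$. For complex signals, Grohs and Liehr obtained uniqueness theorems from lattice samples of $|\G f|$ in \cite{GL23}. In \cite{GL} they proved an inversion formula and a stability theorem for the lines $\frac\beta2\Z\times\R$, and they analysed an algorithm that uses finitely many samples. Cheng, Wu and Xian \cite{CWX} recently carried these results over to short-time linear canonical transforms, with improved stability constants.

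The stability proof in \cite{GL} has a linear and a nonlinear part. The linear part sets up Riesz bases and dual frames in $L^2$, extends the biorthogonal expansion to bounded signals by a limiting argument, proves that the products $f(\cdot-\omega)\overline f$ lie in shift-invariant spaces, and computes their coefficients through the ambiguity function. The nonlinear part proves a local estimate for two signals $f,g$ and then an estimate for the mismatch of neighbouring local phases. Both estimates divide by values of $|g|$, on which there is no hypothesis, and this leads to a further case distinction. The paper \cite{CWX} also proceeds by biorthogonal expansion and propagation of local phases.

We replace the linear part by a comparison of two explicit series, and the nonlinear part by the identity
\begin{equation}\label{eq:lagrange}
|f(x)g(y)-f(y)g(x)|^2=|D(x,y)|^2-D(x,x)D(y,y),
\end{equation}
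where $D(x,y)=f(x)\overline{f(y)}-g(x)\overline{g(y)}$. The right-hand side is controlled by the spectrograms. The left-hand side is the square of an expression that is \emph{linear} in $g$ and measures the increment of $g/f$. We therefore never divide by $g$, and neither local phases nor cases occur. The only tools are the Fourier transform of a Gaussian, Poisson summation, and the exponential decay of the Fourier coefficients of an analytic periodic function.

Several ingredients are known. The plan of first recovering $f(x)\overline{f(y)}$ is that of \cite{GL}. So is the use of the reciprocal of a theta function, for which see also \cite{Jan}. The expansion \eqref{eq:spec} of the spectrogram appears in \cite{GL23} and \cite[Theorem 4.3]{GL}, where it serves for lattice uniqueness and for quadrature. Formula \eqref{eq:lagrange} is the classical identity of Lagrange for an indefinite form. Showing that a quotient is nearly constant is the method of \cite{ADGY,GR19} for holomorphic functions, and Lemma \ref{lem:quotient} may be seen as a discrete counterpart. For a related $L^2$ estimate in terms of $D$, see \cite{GR21}.

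\subsection{Notation}

We put $\alpha=\beta/2$ and $\kappa=\sigma\sqrt{\pi/2}$. Sums without a stated range run over $\Z$, and the constants implied by $\lesssim$ depend on $\sigma$ and $\beta$ only. The sequence $c$ above is the \emph{defining sequence} of the signal. We write $\T$ for the unit circle, $\sgn z=z/|z|$, $T_xf=f(\cdot-x)$, and $\hat\varphi(t)=\sigma\sqrt{2\pi}\,e^{-2\pi^2\sigma^2t^2}$ for the Fourier transform of $\varphi$. Further,
$$
A_f(x,\omega)=\int_\R|\G f(x,t)|^2e^{2\pi i\omega t}\,dt,\qquad
\|F\|_{\alpha,\infty}=\sup_{n\in\Z}\|F(\alpha n,\cdot)\|_{L^1(\R)} .
$$
Let $\varphi_\omega=\varphi\,T_\omega\varphi$. Its \emph{dual generator} $\widetilde{\varphi_\omega}$ is the element of the closed span of $(T_{\alpha n}\varphi_\omega)_n$ in $L^2(\R)$ with $\langle\widetilde{\varphi_\omega},T_{\alpha n}\varphi_\omega\rangle=\delta_{n0}$. There is clearly at most one such element, and the frame operator maps it to $\varphi_\omega$, so this is the function used in \cite{GL}. We construct it in Section \ref{sec:prelim}, where we also see that
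$$
B=\sup_{u\in\R}\sum_n|\widetilde{\varphi_0}(u-\alpha n)|<\infty .
$$
In the notation of \cite{GL}, $B=\sqrt2\,C(\sigma,\beta)$.

\subsection{Main results}

We begin with the inversion formula \cite[Theorem 1.1]{GL}.

\begin{theorem}\label{thm:A}
For $f\in V_\beta^\infty(\varphi)$ set
$$
F(p,\omega)=\sum_nA_f(\alpha n,\omega)\,T_{\alpha n}\widetilde{\varphi_\omega}(p+\omega).
$$
If $f(p)\ne0$, then $F(p,0)>0$ and there is $\tau\in\T$ with
$$
f(p+\omega)=\tau F(p,0)^{-1/2}F(p,\omega)\qquad(\omega\in\R).
$$
\end{theorem}

The central result is the stability theorem. As in \cite{GL}, its hypothesis is
\begin{equation}\tag{\textbf{P}}
J\ge2,\qquad p_1<\dots<p_J,\qquad |f(p_j)|\ge\gamma>0\quad(1\le j\le J).
\end{equation}

\begin{theorem}\label{thm:B}
Let $f\in V_\beta^\infty(\varphi)$ satisfy \textbf{(P)}, and put $r=\max_j(p_{j+1}-p_j)$ and $I=[p_1-r,p_J+r]$. Then all $g\in V_\beta^\infty(\varphi)$ satisfy
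\begin{equation}\label{eq:B}
\min_{\tau\in\T}\|f-\tau g\|_{L^\infty(I)}\le 2BJ\,e^{\frac{r^2}{4\sigma^2}}\,\frac{\|f\|_{L^\infty(I)}}{\gamma^2}\,\big\||\G f|^2-|\G g|^2\big\|_{\alpha,\infty}.
\end{equation}
\end{theorem}

In \cite[Theorems 1.2 and 3.10]{GL} the factor in front of the last norm is
$$
\frac{32}{3}B(J-1)\,e^{\frac{r^2}{4\sigma^2}}\,\frac{\max\{\|f\|_{L^\infty(I)}^2,\ \|f\|_{L^\infty(I)}+\|g\|_{L^\infty(I)}\}}{\min\{\gamma,\gamma^3\}} .
$$
Since $2J\le4(J-1)$ and $\min\{\gamma,\gamma^3\}\le\gamma^2$, Theorem \ref{thm:B} contains that result together with its explicit constant. Our contribution here is the proof; in view of \cite{CWX} we claim no priority for the smaller constant.

Now suppose that only the noisy samples
$$
\mathfrak S(n,k)=|\G f(\alpha n,hk)|^2+\eta_{n,k},\qquad |n|\le N,\quad |k|\le H,
$$
are known, where $h>0$ and $\eta_{n,k}\in\R$. Let $\|\eta\|_\infty=\max_n\sum_{|k|\le H}|\eta_{n,k}|$. The discrete version of $F$ is
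$$
K(p,\omega)=h\sum_{|n|\le N}\sum_{|k|\le H}\mathfrak S(n,k)e^{2\pi i\omega hk}\,T_{\alpha n}\widetilde{\varphi_\omega}(p+\omega).
$$
With $\nu_j=\sgn K(p_j,p_{j+1}-p_j)$, the numerical approximation routine of \cite{GL} is
\begin{equation}\label{eq:R}
\mathcal R(x)=\nu_1\cdots\nu_{j-1}\,\frac{K(p_j,x-p_j)}{\sqrt{K(p_j,0)}}\qquad(p_j<x\le p_{j+1}).
\end{equation}
At $x=p_1$ one uses the formula for $j=1$. The routine is \emph{well defined} if $K(p_j,0)>0$ and $K(p_j,p_{j+1}-p_j)\ne0$ for all $j<J$.

\begin{theorem}\label{thm:C}
There is a constant $C=C(\sigma,\beta)$ with the following property. Let $f\in V_\beta^\infty(\varphi)$, with defining sequence $c$, satisfy \textbf{(P)} with points in $[-s,s]$ and gaps $p_{j+1}-p_j\le r$. Let $0<\varepsilon\le\gamma^2$ and $\lambda\ge\log(e+J\|c\|_\infty^2/\varepsilon)+r^2/\sigma^2$. If
$$
\frac1h\ge C\sqrt\lambda,\qquad H\ge\frac{C\sqrt\lambda}{h},\qquad N\ge\frac{2s}\beta+C\lambda,\qquad \|\eta\|_\infty\le\frac{\varepsilon\,e^{-\frac{r^2}{4\sigma^2}}}{2BhJ},
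$$
then $\mathcal R$ is well defined and there is $\tau\in\T$ such that
\begin{equation}\label{eq:C}
|f(x)-\tau\mathcal R(x)|\le\frac{2\max\{\gamma,|f(x)|\}}{\gamma^2}\,\varepsilon\qquad(p_1\le x\le p_J).
\end{equation}
\end{theorem}

On $I=[-s,s]$ the right-hand side of \eqref{eq:C} is smaller than the bound
$$
32\,\frac{\max\{1,\|f\|_{L^\infty(I)}^2\}}{\min\{\gamma,\gamma^5\}}\,(\varepsilon+\varepsilon^2)
$$
of \cite[Theorem 1.3]{GL}. The summand $e$ in $\lambda$ takes the place of the constant inside the logarithms in the precise version \cite[Theorem 4.6]{GL}. The sampling density $1/h$ need only be of order $\sqrt\lambda$ rather than $\lambda$, which lowers the number of samples.

\begin{theorem}\label{thm:D}
Let $(p_j)_{j\in\Z}$ be a partition of $\R$ with gaps at most $r$. Let $f\in V_\beta^\infty(\varphi)$, with defining sequence $c$, satisfy $|f(p_j)|\ge\gamma>0$ for all $j$. Let $\eta=0$, $0<\varepsilon\le\gamma^2$ and $s>0$. Then $\mathcal R$, run on finitely many of the $p_j$, attains the bound \eqref{eq:C} on $[-s,s]$ from
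$$
\mathcal N(s)\lesssim\lambda(s+\lambda)\quad\text{samples, where}\quad
\lambda=\log\Big(e+4\Big(1+\frac sr\Big)\frac{\|c\|_\infty^2}{\varepsilon}\Big)+\frac{r^2}{\sigma^2}.
$$
\end{theorem}

For large $s$ we have $\lambda\le2\log(s\|c\|_\infty^2/\varepsilon)$. Thus the exponent $3/2$ of the logarithm in the growth estimate \cite[Theorem 1.4]{GL} is replaced by $1$.

\subsection{Outline}

Section \ref{sec:prelim} constructs the dual generator. Section \ref{sec:pr} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:algo} is needed only for Theorems \ref{thm:C} and \ref{thm:D}. No result of the papers discussed above is used in the proofs.

\section{Preliminaries on Gaussian generators}\label{sec:prelim}

The parallelogram law gives
\begin{equation}\label{eq:par}
\varphi(v)\varphi(w)=\varphi\big(\tfrac{v+w}2\big)^2\varphi\big(\tfrac{v-w}2\big)^2 .
\end{equation}

\begin{lemma}\label{lem:psi}
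There are $\mu=\mu(\sigma,\beta)>0$ and a real function $\psi$ such that $|\psi(u)|\lesssim e^{-\mu|u|}$ and
\begin{equation}\label{eq:psi}
\kappa\sum_n\varphi(\alpha n-\alpha m)\,\psi(u-\alpha n)=\varphi(u-\alpha m)^2\qquad(m\in\Z,\ u\in\R).
\end{equation}
Moreover, $\widetilde{\varphi_\omega}=e^{\frac{\omega^2}{4\sigma^2}}T_{\omega/2}\psi$. In particular, $B=\sup_u\sum_n|\psi(u-\alpha n)|<\infty$.
\end{lemma}

\begin{proof}
The function $\theta(z)=\kappa\sum_n\varphi(\alpha n)e^{2\pi inz}$ is entire, even and $1$-periodic. For real $z$, Poisson summation gives $\theta(z)=\frac\kappa\alpha\sum_k\hat\varphi(\frac{z+k}\alpha)>0$. Hence $1/\theta$ is holomorphic in a strip around $\R$. Its Fourier coefficients $a_k$ are therefore real and satisfy $|a_k|\lesssim e^{-\mu\alpha|k|}$ for some $\mu>0$. The relation $\theta\cdot(1/\theta)=1$ reads
\begin{equation}\label{eq:a}
\kappa\sum_ka_k\varphi(\alpha n-\alpha k)=\delta_{n0}.
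\end{equation}
Put $\psi(u)=\sum_ka_k\varphi(u-\alpha k)^2$. Then \eqref{eq:psi} follows from \eqref{eq:a}, and
$$
e^{\mu|u|}|\psi(u)|\lesssim\sum_ke^{\mu|u-\alpha k|}\varphi(u-\alpha k)^2\lesssim1 .
$$
By \eqref{eq:par}, $\langle T_{\alpha k}\varphi^2,T_{\alpha n}\varphi^2\rangle=\kappa\varphi(\alpha n-\alpha k)$. So \eqref{eq:a} also says that $\psi$ is the dual generator of $\varphi^2$. The formula for $\widetilde{\varphi_\omega}$ follows because $\varphi_\omega=e^{-\frac{\omega^2}{4\sigma^2}}T_{\omega/2}\varphi^2$.
\end{proof}

\section{Phase retrieval in Gaussian shift-invariant spaces}\label{sec:pr}

\subsection{Uniqueness and explicit reconstruction}

\begin{proposition}\label{prop:inv}
For $f\in V_\beta^\infty(\varphi)$ and $u,\omega\in\R$,
\begin{equation}\label{eq:inv}
f(u+\tfrac\omega2)\overline{f(u-\tfrac\omega2)}=e^{\frac{\omega^2}{4\sigma^2}}\sum_nA_f(\alpha n,\omega)\,\psi(u-\alpha n).
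\end{equation}
\end{proposition}

\begin{proof}
Let $f=\sum_jc_j\varphi(\cdot-2\alpha j)$. As $c$ is bounded, all sums and integrals below converge absolutely. Put
$$
d_m(\omega)=\sum_{j+k=m}c_j\overline{c_k}\,\varphi\big(\tfrac\omega2-\alpha(j-k)\big)^2,\qquad\text{so that}\quad |d_m(\omega)|\lesssim\|c\|_\infty^2 .
$$
Multiplying out and applying \eqref{eq:par}, we get
\begin{equation}\label{eq:first}
f(u+\tfrac\omega2)\overline{f(u-\tfrac\omega2)}=\sum_md_m(\omega)\,\varphi(u-\alpha m)^2 .
\end{equation}
Next, \eqref{eq:par} and the Fourier transform of $\varphi^2$ give
$$
\G f(x,t)=\sigma\sqrt\pi\,e^{-\pi ixt-\pi^2\sigma^2t^2}\sum_jc_j\,\varphi(\tfrac x2-\alpha j)^2e^{-2\pi i\alpha jt},
$$
and hence, by \eqref{eq:par} again,
\begin{equation}\label{eq:spec}
|\G f(x,t)|^2=\kappa\hat\varphi(t)\sum_{j,k}c_j\overline{c_k}\,\varphi(x-\alpha(j+k))\,\varphi(\alpha(j-k))\,e^{-2\pi i\alpha(j-k)t}.
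\end{equation}
Integration against $e^{2\pi i\omega t}$ turns $\hat\varphi(t)\varphi(v)e^{-2\pi ivt}$, with $v=\alpha(j-k)$, into $\varphi(v)\varphi(\omega-v)=e^{-\frac{\omega^2}{4\sigma^2}}\varphi(\frac\omega2-v)^2$. Therefore
\begin{equation}\label{eq:second}
e^{\frac{\omega^2}{4\sigma^2}}A_f(x,\omega)=\kappa\sum_md_m(\omega)\,\varphi(x-\alpha m).
\end{equation}
The series \eqref{eq:first} and \eqref{eq:second} have the same coefficients. Set $x=\alpha n$ in \eqref{eq:second}, multiply by $\psi(u-\alpha n)$ and sum over $n$. By \eqref{eq:psi}, the result is the right-hand side of \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $u=p+\omega/2$, formula \eqref{eq:inv} states that $F(p,\omega)=f(p+\omega)\overline{f(p)}$. Take $\tau=\sgn f(p)$.
\end{proof}

\subsection{Stability}\label{sec:stab}

The nonlinear step holds for arbitrary functions.

\begin{lemma}\label{lem:quotient}
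Let $f,g:\R\to\C$, let $f$ satisfy \textbf{(P)}, and let $r$ and $I$ be as in Theorem \ref{thm:B}. Suppose that $D(x,y)=f(x)\overline{f(y)}-g(x)\overline{g(y)}$ satisfies $|D(x,y)|\le E$ whenever $|x-y|\le r$. Then there is $\zeta\in\T$ with
$$
\sup_I|g-\zeta f|\le\frac{2JE}{\gamma^2}\,\sup_I|f| .
$$
\end{lemma}

\begin{proof}
Identity \eqref{eq:lagrange} holds because both sides expand to
$$
|f(x)g(y)|^2+|f(y)g(x)|^2-2\operatorname{Re}\big(f(x)g(y)\overline{f(y)g(x)}\big).
$$
It gives $|f(x)g(y)-f(y)g(x)|\le\sqrt2E$ for $|x-y|\le r$. Put $\rho_j=g(p_j)/f(p_j)$. Dividing by values of $f$ at the points $p_j$, we obtain
$$
|g(x)-\rho_jf(x)|\le\frac{\sqrt2E}\gamma\quad\text{if }|x-p_j|\le r,\qquad\quad |\rho_{j+1}-\rho_j|\le\frac{\sqrt2E}{\gamma^2}.
$$
Let $\zeta$ be a point of $\T$ nearest to $\rho_1$. Then
$$
|\rho_1-\zeta|=\big||\rho_1|-1\big|\le\big||\rho_1|^2-1\big|=\frac{|D(p_1,p_1)|}{|f(p_1)|^2}\le\frac E{\gamma^2}.
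$$
Each $x\in I$ lies within $r$ of some $p_j$, and $M=\sup_I|f|\ge\gamma$. Hence
$$
|g(x)-\zeta f(x)|\le|g(x)-\rho_jf(x)|+M|\rho_j-\zeta|\le(\sqrt2J+1)\frac{ME}{\gamma^2}.
$$
Finally, $\sqrt2J+1\le2J$ for $J\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\delta=\||\G f|^2-|\G g|^2\|_{\alpha,\infty}$. By the definition of $A_f$, we have $|A_f(\alpha n,\omega)-A_g(\alpha n,\omega)|\le\delta$ for all $n$ and $\omega$. Subtracting the formulas \eqref{eq:inv} for $f$ and $g$ gives $|D(x,y)|\le Be^{\frac{(x-y)^2}{4\sigma^2}}\delta$. Apply Lemma \ref{lem:quotient} with $E=Be^{\frac{r^2}{4\sigma^2}}\delta$ and take $\tau=\overline\zeta$.
\end{proof}

\begin{remark}
The dependence of \eqref{eq:B} on $r$ is optimal, as the two-bump signals of \cite{AG21} show. For $r\in\beta\N$ take $f=T_r\varphi+T_{-r}\varphi$, $g=T_r\varphi-T_{-r}\varphi$, $p_2=-p_1=r/2$ and $\gamma=\varphi(r/2)$. Since $f$ is even, $g$ is odd and $f(r)\ge1$, the left-hand side of \eqref{eq:B} is at least $1$. By \eqref{eq:spec}, $\delta\le4\kappa\varphi(r)$, so the right-hand side is at most $32\kappa B$.
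\end{remark}

\section{Algorithmic approximation in $V_\beta^\infty(\varphi)$}\label{sec:algo}

\subsection{The numerical approximation routine}

We first reduce the error of $\mathcal R$ to the error of $K$. Note that $K(p,0)$ is real.

\begin{lemma}\label{lem:R}
Let $f$ satisfy \textbf{(P)}, and suppose that
$$
|K(p_j,x-p_j)-f(x)\overline{f(p_j)}|\le E\le\gamma^2/2\qquad(1\le j<J,\ p_j\le x\le p_{j+1}).
$$
Then $\mathcal R$ is well defined, and for $\tau=\sgn f(p_1)$ and $p_1\le x\le p_J$,
$$
|f(x)-\tau\mathcal R(x)|\le\frac{2JE}{\gamma^2}\max\{\gamma,|f(x)|\}.
$$
\end{lemma}

\begin{proof}
Taking $x=p_j$ and $x=p_{j+1}$ shows that $K(p_j,0)$ and $|K(p_j,p_{j+1}-p_j)|$ are at least $\gamma^2/2$. So $\mathcal R$ is well defined. Put $u_j=\sgn f(p_j)$. The inequality $|z|\,|\sgn z-\sgn w|\le2|z-w|$ gives $|\nu_j-u_{j+1}\overline{u_j}|\le2E/\gamma^2$. By telescoping,
$$
|u_1\nu_1\cdots\nu_{j-1}-u_j|\le2(j-1)E/\gamma^2 .
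$$
Let $x$ and $j$ be as in \eqref{eq:R}, and put $M=\max\{\gamma,|f(x)|\}$ and $b=\sqrt{K(p_j,0)}$. Then $b\ge\gamma/\sqrt2$ and $\big|b-|f(p_j)|\big|\le E/\gamma$, so
$$
\Big|\frac{K(p_j,x-p_j)}b-\overline{u_j}f(x)\Big|\le\frac{E+|f(x)|E/\gamma}{b}\le\frac{2\sqrt2ME}{\gamma^2}.
$$
The last two displays give $|u_1\mathcal R(x)-f(x)|\le(2\sqrt2+2(j-1))ME/\gamma^2$. Since $j\le J-1$, the claim follows.
\end{proof}

\subsection{Application to Gaussian shift-invariant spaces}

We estimate the quadrature error by Poisson summation, a standard method for the trapezoidal rule \cite{TW}. It applies directly because \eqref{eq:second} already describes the Fourier transform of the integrand.

\begin{lemma}\label{lem:K}
There is $C_1=C_1(\sigma,\beta)$ such that, if $f\in V_\beta^\infty(\varphi)$ has defining sequence $c$ and $p,p+\omega\in[-s,s]$, then
$$
|K(p,\omega)-f(p+\omega)\overline{f(p)}|\le C_1e^{\frac{\omega^2}{2\sigma^2}}\|c\|_\infty^2\,\Xi+Be^{\frac{\omega^2}{4\sigma^2}}h\|\eta\|_\infty,
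$$
where
$$
\Xi=\sum_{m\ge1}e^{-\frac{m^2}{8\sigma^2h^2}}+e^{-2\pi^2\sigma^2H^2h^2}+e^{-\mu(\alpha N-s)} .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:spec} and \eqref{eq:second}, the continuous functions $|\G f|^2$ and $A_f$ satisfy
$$
|\G f(x,t)|^2\lesssim\|c\|_\infty^2e^{-2\pi^2\sigma^2t^2},\qquad |A_f(x,\omega)|\lesssim\|c\|_\infty^2e^{-\frac{\omega^2}{4\sigma^2}} .
$$
Poisson summation therefore gives
$$
h\sum_k|\G f(x,hk)|^2e^{2\pi i\omega hk}=\sum_mA_f(x,\omega+\tfrac mh).
$$
Since $(\omega+\frac mh)^2\ge\frac{m^2}{2h^2}-\omega^2$, the terms with $m\ne0$ contribute
$$
\lesssim\|c\|_\infty^2e^{\frac{\omega^2}{4\sigma^2}}\sum_{m\ge1}e^{-\frac{m^2}{8\sigma^2h^2}} .
$$
The terms with $|k|>H$ contribute
$$
\lesssim\|c\|_\infty^2\int_{Hh}^\infty e^{-2\pi^2\sigma^2t^2}\,dt\lesssim\|c\|_\infty^2e^{-2\pi^2\sigma^2H^2h^2}.
$$
Thus, for $|n|\le N$, the number $Q_n=h\sum_{|k|\le H}\mathfrak S(n,k)e^{2\pi i\omega hk}$ differs from $A_f(\alpha n,\omega)$ by at most these two errors plus $h\|\eta\|_\infty$. With $u=p+\omega/2$ we have
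$$
K(p,\omega)=e^{\frac{\omega^2}{4\sigma^2}}\sum_{|n|\le N}Q_n\psi(u-\alpha n).
$$
Subtract \eqref{eq:inv}. For the terms with $|n|\le N$ use $\sum_n|\psi(u-\alpha n)|\le B$. For the others use the bound on $A_f$ and $\sum_{|n|>N}|\psi(u-\alpha n)|\lesssim e^{-\mu(\alpha N-s)}$, which holds because $|u|\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $C$ so large that
$$
q=\min\{C^2/(8\sigma^2),\ 2\pi^2\sigma^2C^2,\ \mu\alpha C\}
$$
satisfies $q\ge1$ and $4C_1e^{1-q}\le\frac12$. As $\lambda\ge1$, the hypotheses give $\Xi\le4e^{-q\lambda}\le4e^{1-q}e^{-\lambda}$. Also $e^{\frac{r^2}{2\sigma^2}}\|c\|_\infty^2e^{-\lambda}\le\varepsilon/J$. For $|\omega|\le r$, each of the two terms in the bound of Lemma \ref{lem:K} is therefore at most $\varepsilon/(2J)$. Apply Lemma \ref{lem:R} with $E=\varepsilon/J\le\gamma^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
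Choose a minimal subset $q_1<\dots<q_J$ of the partition with $q_1\le-s$, $q_J\ge s$ and gaps at most $r$. By minimality, $q_{j+2}-q_j>r$ and $q_2,\dots,q_{J-1}\in(-s,s)$. Hence $J\le4(1+s/r)$, and all the $q_j$ lie in $[-s-r,s+r]$. Apply Theorem \ref{thm:C} on this interval with
$$
1/h=C\sqrt\lambda,\qquad H=\lceil C^2\lambda\rceil,\qquad N=\lceil2(s+r)/\beta+C\lambda\rceil .
$$
Since $\lambda\ge1+r^2/\sigma^2\ge r/\sigma$, the number of samples is $(2N+1)(2H+1)\lesssim\lambda(s+\lambda)$.
\end{proof}

\end{document}
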